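\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\title{Partitioning expanders into few induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the vertices of any $(n,d,\lambda)$-graph with $d\le n/2$ and $d/\lambda$ at least a large constant can be covered by $O(d/\log(d/\lambda))$ induced cycles. When $d$ is at least polylogarithmic in $n$, we obtain a partition into this many induced cycles. The bound is optimal up to a constant factor, and gives a spanning version of the known results on a single long induced path or cycle in an expander. Except in a very dense range, we obtain the leading constant $1/2+o(1)$.
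\end{abstract}

\section{Introduction}

A path or cycle in a graph is induced if it has no chords. Two basic questions about these objects are how long they can be, and how few of them are needed to cover or partition the vertex set. The second question, surveyed in \cite{Manuel}, combines two classical problems: if chords are allowed it concerns Hamiltonicity, and if the pieces need not be connected it concerns colouring.

The first question is well understood in random graphs. Dragani\'c, Glock and Krivelevich \cite{DGK} showed that for large $d$ the longest induced cycle in $G(n,d/n)$ has length about $2n\log d/d$. The deterministic analogue is an $(n,d,\lambda)$-graph, that is, a $d$-regular graph on $n$ vertices in which every adjacency eigenvalue except the largest has absolute value at most $\lambda$. Dragani\'c and Keevash \cite{DK} found an induced path of length $n/(64d)$ in any such graph with $\lambda<d^{3/4}/100$ and $d<n/10$. Diskin, Krivelevich, Markbreit and Zhukovskii \cite{DKMZ} found an induced cycle of length $\Omega(n/d)$ whenever $\lambda/d$ and $d/n$ are below a small constant. Diskin, Lichev, Krivelevich and Markbreit \cite{DLKM} then obtained the optimal order $\Omega(n\log(d/\lambda)/d)$.

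We show that cycles of this average length can be made to exhaust the whole graph.

\begin{thm}\label{thm:order}
There is $C>0$ such that the following holds for any $(n,d,\lambda)$-graph $G$ with $\lambda\le d/C$ and $d\le n/2$. The vertices of $G$ can be covered by at most $Cd/\log(d/\lambda)$ induced cycles. If $d\ge\log^C n$ then these cycles can be chosen to be vertex-disjoint.
\end{thm}

In particular, a bounded degree expander of this kind is covered by a bounded number of induced cycles. We know of no earlier bound that is independent of $n$. Removing long cycles one at a time does not give one, since for bounded $d/\lambda$ expansion says little about the last small proportion of the vertices. One may also view Theorem \ref{thm:order} as strengthening the bound $\chi(G)=O(d/\log(d/\lambda))$ of Alon, Krivelevich and Sudakov \cite{AKS}.

The number of cycles is optimal up to the value of $C$. Indeed, for large fixed $d_0$, a random $d_0$-regular graph typically has $\lambda\le3\sqrt{d_0}$ and independence ratio $O(\log d_0/d_0)$; see \cite{Friedman,Bollobas}. Blowing up its vertices into cliques of any common size gives an $(n,d,\lambda)$-graph with $d/\lambda=\Theta(\sqrt{d_0})$ and the same independence number. All its induced cycles have length $O(n\log(d/\lambda)/d)$.

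Our next result gives an explicit leading constant. Here and below, the exponents of logarithms are not optimised.

\begin{thm}\label{thm:sharp}
For any $\eps>0$ there is $C>0$ such that the following holds for any $(n,d,\lambda)$-graph $G$ with $\lambda\le d/C$ and $d\le n/\log^{1001}(d/\lambda)$. The vertices of $G$ can be covered by at most
\[ \Big(\frac12+\eps\Big)\frac{d}{\log(d/\lambda)} \]
induced cycles, with at most $\eps n$ vertices covered more than once. If $d\ge\log^Cn$ then these cycles can be chosen to be vertex-disjoint.
\end{thm}

Thus the average length of the cycles is at least $(2-o(1))n\log(d/\lambda)/d$. For $\lambda=O(\sqrt d)$ we use $(1+o(1))d/\log d$ cycles, which is the number of colours in the theorems of Kim \cite{Kim} and Molloy \cite{Molloy} on graphs without short cycles. We do not know whether the constant $1/2$ is optimal. We also leave open whether the cycles can always be made disjoint when $d<\log^Cn$.

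As in \cite{DK}, eigenvalues can be replaced by upper bounds on the edge distribution. We write $e(X,Y)$ for the number of pairs $(x,y)\in X\times Y$ that form an edge.

\begin{thm}\label{thm:uniform}
Let $\eps>0$ and let $d$ be sufficiently large. Let $G$ be a $d$-regular graph on $n$ vertices and put $b=d/\log^{1001}d$. Suppose that any two distinct vertices have at most $b$ common neighbours, and that $e(X,Y)\le\frac dn|X||Y|+b(|X|+|Y|)$ for all $X,Y\sub V(G)$. Then $V(G)$ can be covered by at most $(1+\eps)d/\log d$ induced cycles.
\end{thm}

Now we state the main result behind these theorems. Given $D$, we put
\[ \La=\log D\quad\text{and}\quad\eta=\La^{-1000}, \]
and we fix $0<p\le\eta$. We consider a graph in which some unordered pairs of vertices are declared to be \emph{twins}, with every vertex a twin of itself. Disjoint vertex sets $V_1,\dots,V_r$ form a \emph{$(\Delta,a)$-chain} if the following hold for all $j\in[r]$ and all $u,v\in\bigcup_{|i-j|\le2}V_i$.
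\begin{enumerate}[label=(C\arabic*),nosep]
\item Both $p|V_j|$ and $|N(v)\cap V_j|$ are $(1\pm a\eta)\Delta$.
\item The vertex $v$ has at most $a\La^2\Delta/D$ twins in $V_j$. If $u,v$ are not twins then $|N(u)\cap N(v)\cap V_j|\le a\eta\Delta$.
\item $e(X,Y)\le p|X||Y|+a\eta\Delta(|X|+|Y|)$ for all $X,Y\sub V_j$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $0<\eps\le1/2$ and let $D$ be sufficiently large. If $V_1,\dots,V_r$ is a $(D,3)$-chain with $r\ge3$, then $V_1\cup\dots\cup V_{r-2}$ can be covered by at most $(1+2\eps)(r-2)D/\log D$ vertex-disjoint induced cycles contained in $V_1\cup\dots\cup V_r$.
\end{thm}

We prove this in Section \ref{sec:algorithm} by an algorithm that covers one part at a time, borrowing a few vertices from the next two. The other theorems are deduced in Section \ref{sec:applications}. There we split an expander into a chain with $D$ close to $(d/\lambda)^{2-\eps}$, and build an absorbing structure for the last parts.

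\medskip
\noindent\textbf{Notation.} Logarithms are natural unless a base is shown. We write $N(v)$ for the neighbourhood of $v$, $\Gamma(X)=\bigcup_{v\in X}N(v)$, $d(v,X)=|N(v)\cap X|$ and $x_+=\max\{x,0\}$. In a chain we put $V_0=\emptyset$. Unless stated otherwise, asymptotic notation refers to $D\to\infty$ with $\eps$ fixed, uniformly in all other parameters.

\section{The covering algorithm and its analysis}\label{sec:algorithm}

Throughout this section we fix a $(D,3)$-chain. We call $W\sub V_j$ \emph{large} if every vertex of $V_{j-1}\cup V_j$ has at least $0.9D$ neighbours in $W$. The algorithm alternates between the following two lemmas.

\begin{lem}\label{lem:bulk}
Let $W\sub V_i$ and $B\sub V_{i+1}$ be large. There are at most $\lceil(1+\eps)D/\La\rceil$ disjoint induced cycles in $W\cup B$ such that every vertex of $V_i\cup V_{i+1}$ has at most $\La^{-12}D$ uncovered neighbours in $W$ and $o(D)$ covered neighbours in $B$.
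\end{lem}

\begin{lem}\label{lem:left}
Let $W\sub V_{i+1}$ and $B\sub V_{i+2}$ be large. Let $A\sub V_i$ satisfy $d(v,A)\le\La^{-12}D$ for all $v\in V_i\cup V_{i+1}$. Then $A$ can be covered by at most $\lceil D/\La^2\rceil$ disjoint induced cycles in $A\cup W\cup B$, so that every vertex of $V_i\cup V_{i+1}\cup V_{i+2}$ has $o(D)$ covered neighbours in $W\cup B$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V_j'$ denote the currently uncovered part of $V_j$. For $i=1,\dots,r-2$ we perform the following round.
\begin{enumerate}[nosep]
\item Apply Lemma \ref{lem:bulk} with $W=V_i'$ and $B=V_{i+1}'$.
\item Apply Lemma \ref{lem:left} with $A=V_i'$, $W=V'_{i+1}$ and $B=V'_{i+2}$.
\end{enumerate}
Before round $j$, vertices of $V_j$ are used in at most three applications of the lemmas. Each costs every vertex of $V_{j-1}\cup V_j$ only $o(D)$ neighbours in $V_j$, so $V'_j$ is large whenever this is required. Round $i$ finishes covering $V_i$ and uses at most $(1+2\eps)D/\La$ cycles.
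\end{proof}

To prove the lemmas we cover vertices by short induced paths, and join these into cycles inside induced subdivisions of expanders that are set aside in advance.

\subsection{Tools}

We use the local lemma in the following form.

\begin{lem}\label{lem:lll}
Consider finitely many independent variables and finitely many events, where each event $E$ is determined by a non-empty set of $|E|$ variables. Let $0<\xi\le1$. Suppose that for each variable the sum of $\mathbb P(E)e^{\xi|E|}$ over the events involving it is at most $\xi/2$. Then with positive probability no event occurs.
\end{lem}

This is the general local lemma \cite{AS} with $x(E)=\mathbb P(E)e^{\xi|E|}$, using $1-x\ge e^{-2x}$ for $0\le x\le1/2$. We call a family of events \emph{local} if each involves $D^{O(1)}$ variables and each variable is involved in $D^{O(1)}$ events. Thus a local family of events of probability $e^{-\Omega(\La^2)}$ can be avoided. We will also use that a graph of maximum degree $\Delta$ has at most $(e\Delta)^k$ connected $k$-sets containing a given vertex.

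All random choices in this section have the same form. There is a finite ordered set of \emph{elements} $\omega$, each with a \emph{rate} $\pi(\omega)$, and we sample each independently with probability $1-e^{-\pi(\omega)}$. Some pairs of elements \emph{conflict}. The \emph{conflict rate} is the maximum over $\omega$ of the total rate of the elements conflicting with $\omega$. A sampled element is \emph{discarded} if it conflicts with an earlier sampled element, and is \emph{kept} otherwise. So no two kept elements conflict.

\begin{lem}\label{lem:sample}
Suppose that $0\le w(\omega)\le b$ for all $\omega$, that $\sum_\omega\pi(\omega)w(\omega)\le M$, and that $0<\theta\le1$.
\begin{enumerate}[label=(\alph*),nosep]
\item If changing whether $\omega$ is sampled changes a random variable $f$ by at most $w(\omega)$, then $|f-\mathbb Ef|\le\theta M$ with probability at least $1-2e^{-\theta^2M/3b}$.
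\item If the conflict rate is at most $\theta$, then the discarded elements have total weight at most $4\theta M$ with probability at least $1-2e^{-\theta M/3b}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Freedman's inequality \cite{Freedman}, a martingale with increments at most $b$ gains at least $t$ while its conditional variances sum to at most $V$ with probability at most $\exp(-t^2/(2V+2bt/3))$. For (a), apply this to the exposure martingale of $f$, with $V=bM$.

For (b), let $Z$ be the sum of $\pi(\omega)w(\omega)$ over all conflicting pairs $(\omega',\omega)$ with $\omega'$ sampled. This is a sum of independent variables in $[0,b]$ with $\mathbb EZ\le\theta M$, so $\mathbb P(Z>2\theta M)\le e^{-\theta M/3b}$. When the elements are exposed in order, the conditional means of the increments of the discarded weight sum to at most $Z$, and their conditional variances to at most $bZ$. Now apply the inequality with $t=2\theta M$ and $V=2b\theta M$.
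\end{proof}

The next lemma uses the tree embedding method of Friedman and Pippenger \cite{FP} and Haxell \cite{Haxell}, in the form due to Glebov, Johannsen and Krivelevich that allows leaves to be removed again; see \cite{Montgomery,DKN}.

\begin{lem}\label{lem:link}
Let $J$ be a graph with vertex partition $X\cup Y$, where $X$ is independent, $|X|\le m$ and $|Y|\ge22m$. Suppose that $|\Gamma(Z)\cap Y|\ge3|Z|$ whenever $|Z|\le2m$, and that any two disjoint $m$-sets are joined by an edge. Then for any non-empty set $F$ of disjoint pairs in $X$, the graph $J+F$ has a cycle containing $F$.
\end{lem}

\begin{proof}
For a subgraph $S\sub J$ of maximum degree at most $3$, put $c(z)=3-d_S(z)$ for $z\in V(S)$ and $c(z)=2$ otherwise. Let $\phi(Z)=|\Gamma(Z)\sm V(S)|-\sum_{z\in Z}c(z)$. Call $S$ good if $\phi(Z)\ge0$ whenever $|Z|\le2m$. The empty graph on $X$ is good. Goodness is preserved by deleting a leaf, or by adding an edge of $J$ between vertices of $S$ of degree at most $2$.

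If $S$ is good and $|V(S)|\le12m$, then we can also add a leaf at any $x\in V(S)$ of degree at most $2$. Indeed, call $Z$ tight if $|Z|\le2m$ and $\phi(Z)=0$. If $m\le|Z|\le2m$ then $|\Gamma(Z)|\ge|V(J)|-3m$, so $\phi(Z)>0$. Hence tight sets have size less than $m$, and by submodularity they are closed under unions. Let $Z$ be the union of all tight sets not containing $x$. As $\phi(Z\cup\{x\})\ge0$, there is a neighbour $y$ of $x$ outside $V(S)\cup\Gamma(Z)$, and then $S+xy$ is good.

We start with the empty graph on $X$, and regard $F$ as a collection of paths to be merged. If $j\ge2$ paths remain, choose two groups of $\lfloor j/2\rfloor$ ends, all from different paths. If $j=1$, let each end of the path be a group. From each group grow a forest of binary trees with $m$ new vertices and depth at most $h_j=\lceil\log_2(3m/j)\rceil$. Some edge joins the two sets of new vertices. Prune the forests to the two paths leading to this edge, and add the edge. This merges two paths, or closes the cycle if $j=1$. Throughout, $|V(S)|\le3m+\sum_{j\le m}2h_j\le12m$.
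\end{proof}

\subsection{Hosts}

We say that two vertices \emph{touch} if they are adjacent or twins, and write $T(v)$ for the set of vertices touching $v$. A vertex touches a set if it touches one of its members. For $u,v$ within two parts of $V_j$ we have
\begin{equation}\label{eq:touch}
|T(v)\cap V_j|\le2D,\qquad\text{and}\qquad|T(u)\cap T(v)\cap V_j|\le4\eta D\ \text{ unless $u,v$ are twins.}
\end{equation}

A \emph{host} is a vertex set $H$ with an independent subset of \emph{terminals}, such that for any non-empty set $F$ of disjoint pairs of terminals, $G[H]+F$ has an induced cycle containing $F$. A \emph{port} of $H$ is a vertex outside $H$ with exactly one neighbour in $H$, this neighbour being a terminal. A \emph{strand} for $H$ is an induced path outside $H$ whose ends are ports with distinct terminals and whose inner vertices have no neighbours in $H$. The following is immediate.

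\begin{obs}\label{obs:strand}
Consider a non-empty family of disjoint strands for $H$, with no edges between them and no terminal used twice. Then some induced cycle consists of these strands and some vertices of $H$.
\end{obs}

\begin{lem}\label{lem:host}
Let $W\sub V_j$ and $B\sub V_{j+1}$ be large, let $\gamma\in\{\La^{-4},\La^{-20}\}$, and let $q$ be an integer with $D/\La^2\le q\le2D/\La$. There are disjoint hosts $H_1,\dots,H_q\sub B$ with the following properties.
\begin{enumerate}[label=(H\arabic*),nosep]
\item Every vertex of $V^*=V_{j-1}\cup V_j\cup V_{j+1}$ touches at most $\gamma\La^3q$ vertices of $\bigcup_cH_c$.
\item If $v\in V_{j-1}\cup V_j$ does not touch $H_c$, then at most $\gamma\La^3D$ vertices of $N(v)\cap W$ touch $H_c$, and at least $\gamma D/\La^2$ vertices of $N(v)\cap W$ are ports of $H_c$.
\end{enumerate}
\end{lem}

\begin{proof}
We call the indices $c\in[q]$ colours.

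\emph{Branch vertices.} For each $h\in B$ and each colour $c$ we create two elements. One proposes $h$ as a \emph{node} of colour $c$ and has rate $\gamma/D$. The other proposes $h$ as a terminal of colour $c$ and has rate $\gamma/(\La D)$. Two elements conflict if they have the same vertex, or the same colour and touching vertices. The conflict rate is at most $6\gamma$.

Let $Y_c$ and $X_c$ be the kept nodes and terminals of colour $c$, let $S_c=X_c\cup Y_c$, and let $S=\bigcup_cS_c$. Call $z\notin S$ \emph{private} for $h\in S_c$ if $z$ is adjacent to $h$, is not a twin of $h$, and touches no other vertex of $S_c$. We claim that the following can be arranged for all $v\in V^*$ and all $c$.
\begin{enumerate}[label=(\roman*),nosep]
\item $v$ touches $O(\gamma q)$ vertices of $S$.
\item Only $O(\gamma D)$ vertices of $T(v)\cap(V_j\cup V_{j+1})$ touch a vertex of $S_c$ that is not a twin of $v$.
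\item Suppose $v$ has no twin in $S_c$. If $v\in B$ then $\Omega(\gamma D)$ vertices of $N(v)\cap B$ are private for vertices of $Y_c$. If $v\in V_{j-1}\cup V_j$ then $\Omega(\gamma D/\La)$ vertices of $N(v)\cap W$ are private for vertices of $X_c$.
\item $|Y_c|=\Theta(\gamma/p)$ and $|X_c|=O(\gamma/(\La p))$.
\end{enumerate}

For (i), use Lemma \ref{lem:sample} with weights $0$ and $1$. For (iv), double counting gives $|B|\ge0.8D/p$. Cut $B$ into pieces of size between $D/(2\eta)$ and $D/\eta$, and use both parts of the lemma to count the kept elements in each piece.

For (ii) and (iii), call an element relevant if it has colour $c$ and its vertex $h$ is not a twin of $v$. Give it weight $|T(h)\cap T(v)\cap(V_j\cup V_{j+1})|$, and give other elements weight $0$. By \eqref{eq:touch} we may take $b=8\eta D$ and $M=16\gamma D$, which gives (ii).

In (iii), let $\gamma'$ be $\gamma$ or $\gamma/\La$, according to the case. Let $f$ count the vertices $z$ of the neighbourhood in question that touch exactly one sampled relevant element, where this element has the required type and its vertex is not a twin of $z$. As $W$ and $B$ are large, $\mathbb Ef\ge\gamma'D/2$. Lemma \ref{lem:sample}(a) with $\theta=\La^{-2}$ gives $f\ge\gamma'D/3$. By part (b), discarded elements account for $O(\gamma^2D)$ of these vertices. In the first case we also lose the $O(\gamma q)=o(\gamma D)$ vertices lying in $S$. The remaining ones are private.

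The failure events form a local family and have probability $e^{-\Omega(\La^2)}$, so the claim follows.

\emph{Connectors.} The \emph{cell} of $h\in S_c$ is the set of vertices of $B$ that are private for $h$. It has size between $0.8D$ and $2D$, by (i) and (ii). Its vertices have no twin in $S_c$, and by (ii) any vertex of $V^*$ with no twin in $S_c$ touches $O(\gamma D)$ cell vertices of colour $c$.

A \emph{connector} of colour $c$ from $h\in S_c$ to $h'\in Y_c\sm\{h\}$ is a path $hzz'h'$ with $z$ in the cell of $h$ and $z'$ in the cell of $h'$. By (ii), (iii) and \eqref{eq:touch}, there are $\Theta(\gamma D^2)$ connectors from each $h$. We sample the connectors, each at rate $\La^2/(\gamma D^2)$. Two conflict if they share an inner vertex, or have the same colour and adjacent inner vertices. A vertex is in cells of $O(\gamma q)$ colours, and in each colour the connectors through it have total rate $O(\La^2/D)$. So the conflict rate is $O(\gamma\La^2)=o(1)$.

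Let $m=\lceil\gamma/(p\sqrt\La)\rceil$, so that $|X_c|=o(m)$ and $m=o(|Y_c|)$. We arrange the following, where $\beta>0$ is a small absolute constant.
\begin{enumerate}[label=(\roman*),nosep,start=5]
\item There are at least $\beta\La^2$ kept connectors from each $h\in S$.
\item Each $v\in V^*$ touches $O(\gamma\La^2q)$ inner vertices of sampled connectors.
\item Suppose $v\in V_{j-1}\cup V_j$ has no twin in $S_c$. Let $Q\sub N(v)\cap W$ consist either of the vertices not touching $S_c$, or of those private for vertices of $X_c$. Then $O(\gamma\La^2|Q|)$ vertices of $Q$ touch a non-twin of $v$ that is an inner vertex of a sampled connector of colour $c$.
\item If $Z\sub S_c$ and $1\le|Z|\le8m$, then fewer than $\beta\La^2|Z|/4$ sampled connectors have both ends in $Z$.
\item Any two disjoint $m$-sets in $S_c$ are joined by a kept connector.
\end{enumerate}

By Lemma \ref{lem:sample}, failures of (v)--(vii) form a local family of events of probability $e^{-\Omega(\La^2)}$. For (vii) we use $b=8\eta D$, $M=\Theta(\gamma\La^2|Q|)$ and $|Q|=\Omega(\gamma D/\La)$.

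It suffices to ensure (viii) when $Z$ is connected in the graph of all connectors, which has maximum degree at most $4D^2$. By (C3), the connectors within $Z$ have total rate at most
\[ \frac{\La^2}{\gamma D^2}\big(4pD^2|Z|^2+12\eta D^2|Z|\big)=o(\La^2|Z|), \]
so the failure probability is $e^{-\Omega(\La^2|Z|)}$.

For (ix), applying (C3) to $X$ and $V_{j+1}\sm Y$ and using (C1) gives $e(X,Y)\ge p|X||Y|-13\eta D^2/p$ for $X,Y\sub V_{j+1}$. Hence the connectors between two given $m$-sets have total rate $\Omega(\La^2pm^2/\gamma)=\Omega(\La|S_c|)$. None is kept with probability $e^{-\Omega(\La|S_c|)}$. There are at most $4^{|S_c|}$ pairs of sets, and $|S_c|\ge\La^{900}$.

The events in (viii) and (ix) involve $D^{O(1)}$ variables for each vertex in the sets concerned. So Lemma \ref{lem:lll} applies to all five families, with $\xi$ a sufficiently small fixed power of $D$.

Let $H_c$ consist of $S_c$ and the kept connectors of colour $c$. These sets are disjoint. Properties (i) and (vi) give (H1), and (ii), (iii) and (vii) give (H2). By construction, $G[H_c]$ is exactly the subdivision of a multigraph $J$ on $S_c$ in which $X_c$ is independent. If $|Z|\le2m$ and $|\Gamma_J(Z)\cap Y_c|<3|Z|$, then by (v) the set $Z\cup(\Gamma_J(Z)\cap Y_c)$ contradicts (viii). So Lemma \ref{lem:link} applies to $J$. The cycle it gives becomes induced after subdivision, so $H_c$ is a host.
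\end{proof}

\subsection{Covering with strands}

We begin with the easier of the two lemmas. A strand of colour $c$ means a strand for $H_c$.

\begin{proof}[Proof of Lemma \ref{lem:left}]
Apply Lemma \ref{lem:host} with $\gamma=\La^{-4}$ and $q=\lceil D/\La^2\rceil$. Each $a\in A$ fails to touch $H_c$ for at least $q/2$ colours $c$. For each such $c$, fix $g=\lceil\La^{-6}D\rceil$ ports of $H_c$ in $N(a)\cap W$. By \eqref{eq:touch}, at least $g^2/2$ ordered pairs $(z,z')$ of them give a strand $zaz'$: take $z$ not a twin of $a$, and $z'$ touching neither $z$ nor its terminal.

Sample these strands, each at rate $\La^2/(qg^2)$. Two conflict if they share a port, or if they have the same colour and either share a terminal or have an edge between them. We make an exception for strands with the same middle vertex, which never conflict. In a given colour, the strands through $a\in A$ have total rate at most $\La^4/D$, and those through $z\in W$ have total rate at most
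\[ \La^{-12}D\cdot2g\cdot\frac{\La^2}{qg^2}\le\frac{2\La^{-4}}q. \]
So the conflict rate is $O(\La^{-4}+D\La^{-4}/q+\La^{-12}\La^4)=o(1)$.

The strands through $a$ have total rate $\Theta(\La^2)$. By Lemmas \ref{lem:lll} and \ref{lem:sample}, we can ensure that each $a\in A$ is on a kept strand, and that each vertex of $V_i\cup V_{i+1}\cup V_{i+2}$ has $O(\La^{-4}D)$ neighbours in $W$ on sampled strands. Choose one kept strand for each $a$, and apply Observation \ref{obs:strand} in each colour that is used. The bound on covered neighbours in $B$ follows from (H1).
\end{proof}

The other lemma is proved by a nibble with equalising deletions, as in Kim's colouring procedure \cite{Kim}, except that we colour whole strands at a time.

\begin{proof}[Proof of Lemma \ref{lem:bulk}]
Apply Lemma \ref{lem:host} with $\gamma=\La^{-20}$ and $q=\lceil(1+\eps)D/\La\rceil$. Let $I_c$ be the set of vertices of $W$ not touching $H_c$. By (H2), $G[I_c]$ has minimum degree at least $0.8D$.

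We first find a digraph $\vec G_c$ on $I_c$, whose arcs are edges of $G$, with all indegrees and outdegrees equal to $k=\lfloor D/4\rfloor$. By the max-flow min-cut theorem, it suffices that $e(X,Y)\ge k(|X|-|I_c\sm Y|)$ for all $X,Y\sub I_c$. This condition is symmetric in $X$ and $Y$, so we may assume $|I_c\sm Y|<|X|\le|Y|$. Then $p|I_c\sm Y|\le0.51D$, and (C3) gives $e(X,Y)\ge(0.8-0.51-6\eta)D|X|\ge k|X|$.

\emph{The invariants.} Put $L=\lceil\La^{40}\rceil$, $\sigma=\La^{-60}$ and $\delta=\La^{-130}$. We perform $t_0=\lceil13\sigma^{-1}\log\La\rceil\le\La^{61}$ steps. For $0\le t\le t_0$ let
\[ \rho_t=e^{-\sigma t},\quad s_t=(1+\tfrac\eps4)\frac{\sigma\rho_tD}q,\quad\nu_t=e^{-s_0-\dots-s_{t-1}},\quad\mu_t=\rho_t\nu_t,\quad\psi_t=e^{(t+1)\delta}. \]
We usually omit the index $t$. Note that $s\le\La^{-59}$ and $\psi^L=1+O(\La^{-29})$. Also $\sum_ts_t\le(1-\eps/2+o(1))\La$, so $\mu D$ and $\nu q$ are always at least $D^{\eps/3}$. In particular, the number of twins of a vertex is negligible compared with $\eta\mu D$.

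We maintain a set $R\sub W$ of remaining vertices and sets $U_c\sub R$ of vertices available in colour $c$. Initially they all equal $W$. A port is \emph{free} if no strand sampled so far has used its terminal. After $t$ steps the following will hold.
\begin{enumerate}[label=(I\arabic*),nosep]
\item For $u,v\in V_i\cup V_{i+1}$ we have $d(v,R)\le\psi\rho D$ and $d(v,U_c)\le\psi\mu D$. If $u,v$ are not twins then $|N(u)\cap N(v)\cap U_c|\le3\psi\eta\mu D$.
\item For $v\in I_c\cap U_c$, the numbers of inneighbours and outneighbours of $v$ in $\vec G_c$ that lie in $U_c$ are between $\mu k/\psi$ and $\psi\mu k$. The number $g_c(v)$ of free ports of $H_c$ in $N(v)\cap U_c$ is at least $e^{-t\La^{-70}}\La^{-22}\mu D$.
\item Each $v\in R$ lies in $U_c$ for at most $\psi\nu q$ colours, and in $I_c\cap U_c$ for at least $(1-\La^{-17})\nu q/\psi$ colours.
\end{enumerate}
For $t=0$ these follow from (C1), (C2), (H1) and (H2). We now describe one step.

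\emph{The rates.} A walk of colour $c$ is a sequence $x_0,\dots,x_{L+1}$ in $U_c$, where $x_1,\dots,x_L$ is a directed walk in $\vec G_c$, and $x_0,x_{L+1}$ are free ports of $H_c$ adjacent to $x_1,x_L$ respectively. We give it rate
\[ \frac{\kappa}{(\mu k)^{L-1}g_c(x_1)g_c(x_L)},\qquad\text{where }\ \kappa=\frac{(1-\La^{-16})\sigma}{L\nu q}. \]
Note that $\mu DL\kappa\le s/(1+\eps/4)$. For $1\le j\le L$ and $v\in I_c\cap U_c$, the walks of colour $c$ with $x_j=v$ have total rate $(1\pm\La^{-28})\kappa$, by (I2). Summing over the neighbours of a port $v$, those with $x_0=v$ or $x_{L+1}=v$ have total rate $O(\La^{22}\kappa)$. Hence a given terminal is used at rate $O(\La^{22}\mu D\kappa)\le\La^{-76}$.

Fix $x_j=v$ with $1\le j\le L$. Up to a factor $1+o(1)$, the normalised rates agree with the law of a walk generated outwards from $v$ by uniform choices, each from at least $\La^{-22}\mu D/2$ options. Call a choice bad if it is a twin of the vertex from which we move, or touches another earlier vertex, or is a port whose terminal has already been used by this walk. Until a bad choice is made, (I1) shows that there are $O(L\eta\mu D)$ bad options; here we use that vertices of $I_c$ are not twins of terminals of $H_c$. So all but a proportion $O(L^2\La^{22}\eta)$ of the rate is carried by strands. From now on we consider only those walks that are strands. By (I1) and (I3),
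\begin{enumerate}[label=(R\arabic*),nosep]
\item the strands containing a given $v\in R$ have total rate between $(1-2\La^{-16})\sigma$ and $\sigma$;
\item the strands of colour $c$ touching a given $v\in U_c$ have total rate at most $s$;
\item if $u,u'\in U_c$ are not twins, the strands of colour $c$ touching both have total rate at most $\La^{-900}$.
\end{enumerate}
Only (R3) needs further explanation. The strands meeting $T(u)\cap T(u')$ contribute $O(\eta\mu DL\kappa)$. Now fix $x_j=v\in T(u)\sm T(u')$, first with $1\le j\le L$. Until the walk touches $u'$, its current vertex is not a twin of $u'$, so each move enters $T(u')$ with probability $O(\La^{22}\eta)$. This gives a contribution of $O(L\La^{22}\eta\kappa)$. If $j=0$, we sum over $x_1$, which has $O(\mu D)$ possible values, of which $O(\eta\mu D)$ lie in $T(u')$. This gives $O(L\La^{44}\eta\kappa)$, and the case $j=L+1$ is the same. Summing over $v$ and $j$ proves (R3).

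\emph{The deletions.} We sample the strands at the above rates. A sampled strand of colour $c$, whether kept or not, deletes its vertices from $R$ and from every $U_{c'}$, and deletes all vertices touching it from $U_c$. We also sample two kinds of dummy element.
\begin{itemize}[nosep]
\item For $v\in R$, a dummy deletes $v$ from $R$ and every $U_c$. Its rate is chosen so that $v$ is deleted from $R$ at total rate exactly $\sigma$.
\item For $v\in U_c$, a dummy deletes $v$ from $U_c$ only. Its rate is chosen so that the elements deleting $v$ from $U_c$ but not from $R$ have total rate exactly $s$.
\end{itemize}
These choices are possible by (R1) and (R2). Two strands conflict if they share a vertex, or if they have the same colour and either share a terminal or have an edge between them. The conflict rate is at most $(L+2)(\sigma+s)+2\La^{-76}\le\La^{-16}$.

\emph{Maintaining the invariants.} Each estimate below fails with probability at most $\exp(-\La^{200})$.

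Consider $Q\sub U_c$ and $M\ge\max\{|Q|,\eta\mu D\}$. Let $w(\omega)$ be the number of vertices of $Q$ that $\omega$ deletes from $U_c$. Call $\omega$ \emph{heavy} if $w(\omega)>\La^{-500}M$. Heavy elements are strands of colour $c$, as all others have $w\le L+2$. By (R2), (R3) and (C2),
\[ \sum_{\omega\text{ heavy}}\pi(\omega)w(\omega)\le\frac{\La^{500}}M\sum_{\omega\text{ heavy}}\pi(\omega)w(\omega)^2\le\frac{\La^{500}}M\big(\La^{-900}M^2+3\La^2M\big)\le2\La^{-400}M. \]
Let $f$ be the number of vertices of $Q$ that would survive if heavy elements were ignored. Then $\mathbb Ef=e^{-\sigma-s}|Q|\pm2\La^{-400}M$, and Lemma \ref{lem:sample}(a) with $\theta=\delta/4$ gives
\begin{equation}\label{eq:thin}
f=e^{-\sigma-s}|Q|\pm\delta M/3.
\end{equation}
The true number of survivors is at most $f$. Taking $M$ to be the current upper bound, we see that all upper bounds on subsets of $U_c$ in (I1) and (I2) are maintained.

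For the lower bounds in (I2), let $Q\sub N(v)$ be the relevant set and let $M=|Q|\ge\La^{-23}\mu D$. A strand not touching $v$ has $w=O(L\eta\mu D)$ by (I1), so is not heavy. Thus if $v$ stays in $U_c$ then no heavy element is sampled, and \eqref{eq:thin} is the true number of survivors. When $Q$ is the set of free ports, we must also remove the ports whose terminals are used. Each terminal is used at rate at most $\La^{-76}$ and has $O(\eta\mu D)$ neighbours in $Q$. So by Lemma \ref{lem:sample}(a) we remove at most $2\La^{-76}|Q|$ ports, which (I2) allows.

The bound on $d(v,R)$ follows from Lemma \ref{lem:sample}(a) with $b=L+2$. For (I3), note that if $v$ stays in $R$ then it retains its available colours independently, each with probability $e^{-s}$, so Chernoff's bound applies.

Call a vertex \emph{wasted} if it is deleted from $R$ but is not on a kept strand. For $v\in V_i\cup V_{i+1}$, this step wastes $O(\La^{-16}\sigma\rho D)$ neighbours of $v$. For dummies this follows from (R1) and Lemma \ref{lem:sample}(a). For discarded strands it follows from part (b) with $M=2\sigma\rho D$, $b=L+2$ and $\theta=\La^{-16}$.

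Each failure event involves $D^{O(L)}=\exp(O(\La^{41}))$ variables, and each variable is involved in at most this many events. (We need codegree events only for pairs with a common neighbour in $W$.) So Lemma \ref{lem:lll} completes the step.

After $t_0$ steps, the kept strands are disjoint. Those of the same colour use distinct terminals and have no edges between them, so Observation \ref{obs:strand} joins them into at most $q$ disjoint induced cycles. Each $v\in V_i\cup V_{i+1}$ has at most
\[ 2\rho_{t_0}D+O\Big(\La^{-16}D\sum_t\sigma\rho_t\Big)\le\La^{-12}D \]
uncovered neighbours in $W$, and by (H1) it has $o(D)$ covered neighbours in $B$.
\end{proof}

\section{Applications}\label{sec:applications}

For an $(n,d,\lambda)$-graph we write $K=d/\lambda$ and $p=d/n$. We use the following standard facts; see \cite{KS}.
\begin{enumerate}[label=(E\arabic*),nosep]
\item $|e(X,Y)-p|X||Y||\le\lambda\sqrt{|X||Y|}$ for all $X,Y\sub V(G)$.
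\item $\sum_v(d(v,X)-p|X|)^2\le\lambda^2|X|$ for all $X\sub V(G)$.
\item If $d\le n/2$ then $K^2\le2d$.
\end{enumerate}

\subsection{Splitting a graph into a chain}

We obtain chains by repeated halving. To preserve (C3), we combine the sampling argument for the cut norm from \cite{AFKK} with the use of connected sets in the local lemma by Bilu and Linial \cite{BL}.

\begin{lem}\label{lem:halve}
Let $D$ be sufficiently large, $\Delta\ge2D$ and $1\le a\le3$. Each part of a $(\Delta,a)$-chain can be split into two consecutive parts so as to give a $(\Delta/2,a')$-chain, where $a'=a+\La^{-1/3}(D/\Delta)^{0.1}$. If $G$ has maximum degree at most $\Delta^2$ and (C1) holds for all $v\in V(G)$, then this too can be maintained.
\end{lem}

\begin{proof}
We split according to independent uniform signs $\chi(v)$. Let $\mathcal S$ consist of the neighbourhoods, common neighbourhoods and twin sets within the parts that appear in (C1) and (C2), together with a partition of each $V_j$ into sets of size between $\Delta$ and $2\Delta$. For the last assertion we include all sets $N(v)\cap V_j$. These sets have size at most $2\Delta$, and each vertex is in $O(\Delta^2)$ of them. For $S\in\mathcal S$ we require $|\sum_{v\in S}\chi(v)|\le5\sqrt{|S|\log\Delta}$. By Hoeffding's inequality this fails with probability at most $2\Delta^{-12}$. These requirements give (C1) and (C2) for the new chain, with $a$ increased by
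\[ O\Big(\eta^{-1}\sqrt{\tfrac{\log\Delta}\Delta}+\sqrt{\tfrac{D\log\Delta}{\La^2\Delta}}\Big)\le a'-a. \]

For $Z\sub V_j$, $y\in V_j$ and an integer $\tau\in[\Delta^{0.9},2\Delta]$, let $f_{Z,\tau}(y)=\min\{2\Delta,(\sqrt\Delta\,d(y,Z)-\tau)_+\}$. We also require
\begin{equation}\label{eq:signs}
\Big|\sum_{y\in V_j}\chi(y)f_{Z,\tau}(y)\Big|\le\Delta^{1.3}|Z|.
\end{equation}
Join two vertices of $V_j$ if they have a common neighbour in $V_j$. This graph has maximum degree at most $4\Delta^2$, and $f_{Z,\tau}$ is additive over the components of $Z$ in it. So we need only consider connected $Z$. As $\sum_yf_{Z,\tau}(y)^2\le4\Delta^{2.5}|Z|$, condition \eqref{eq:signs} fails with probability at most $2\exp(-\Delta^{0.1}|Z|/8)$, and it involves at most $2\Delta|Z|$ signs. By Lemma \ref{lem:lll} with $\xi=\Delta^{-2}$, all our requirements can be met.

We claim that for $X\sub V_j$ and real $\tau\ge\Delta^{0.9}$, either half $V'$ of $V_j$ satisfies
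\begin{equation}\label{eq:half}
\sum_{y\in V'}(d(y,X)-\tau)_+\le\frac12\sum_{y\in V_j}(d(y,X)-\tau)_++10\Delta^{0.8}|X|.
\end{equation}
Rounding $\tau$ up changes each sum by at most $2\Delta^{0.1}|X|$, and both vanish for $\tau\ge2\Delta$, so consider an integer $\tau\le2\Delta$. Let $Z$ contain each vertex of $X$ independently with probability $\Delta^{-1/2}$. Writing $x=d(y,X)$, the variable $x'=\sqrt\Delta\,d(y,Z)$ has mean $x$ and variance at most $x\sqrt\Delta$. The difference $|f_{Z,\tau}(y)-(x-\tau)_+|$ is at most $|x'-x|$, and if $x<\tau/2$ it is at most $(x'-x)^2/(2\tau)$. Using the first bound for $x\ge\tau/2$ and the second otherwise, its mean is at most $2\Delta^{-0.2}x$. By Markov's inequality there is $Z$ with $|Z|\le3\Delta^{-1/2}|X|$ for which these differences sum to at most $12\Delta^{0.8}|X|$. Then \eqref{eq:signs} gives $|\sum_y\chi(y)(d(y,X)-\tau)_+|\le15\Delta^{0.8}|X|$, and \eqref{eq:half} follows.

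Now let $X,Y\sub V'$ and $b=a\eta\Delta\ge2\Delta^{0.9}$. Put $\tau=p|X|+b/2$ and $Y^*=\{y\in V_j:d(y,X)>\tau\}$, so that $|Y^*|\le2\Delta^{0.1}|X|$. Put $\tau'=p|Y^*|+b$ and $X^*=\{x\in V_j:d(x,Y^*)>\tau'\}$. By \eqref{eq:half} and (C3),
\begin{align*}
e(X,Y)-\tau|Y|&\le\tfrac12\big(e(X,Y^*)-\tau|Y^*|\big)+10\Delta^{0.8}|X|,\\
e(X,Y^*)-\tau'|X|&\le\tfrac12\big(e(X^*,Y^*)-\tau'|X^*|\big)+10\Delta^{0.8}|Y^*|\le\tfrac b2|Y^*|+20\Delta^{0.9}|X|.
\end{align*}
The second line says that $e(X,Y^*)-\tau|Y^*|\le(b+20\Delta^{0.9})|X|$. Substituting this in the first gives
\[ e(X,Y)\le p|X||Y|+(b/2+20\Delta^{0.9})(|X|+|Y|), \]
which implies (C3) for the new chain.
\end{proof}

When we halve repeatedly down to $D$, the total increase in $a$ is $o(1)$.

\begin{proof}[Proof of Theorem \ref{thm:uniform} and the first part of Theorem \ref{thm:sharp}]
We may assume that $\eps$ is small, and it suffices to prove the results with $O(\eps)$ in place of $\eps$. Suppose that $r=d/D\ge4$ is a power of two and that $V(G)$ on its own is a $(d,1)$-chain, with $p=d/n$. By Lemma \ref{lem:halve} it splits into a $(D,3)$-chain $V_1,\dots,V_r$. Apply Theorem \ref{thm:main} to this chain, and again to $V_r,V_{r-1},V_{r-2},V_{r-3}$. This covers $V(G)$ by at most $(1+2\eps)d/\log D$ induced cycles, with at most $5n/r$ vertices covered twice.

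For Theorem \ref{thm:uniform}, take $D=d/4$ and let no two distinct vertices be twins. The average codegree is $d(d-1)/(n-1)\le b$, so $p\le\eta$, and $V(G)$ is a $(d,1)$-chain.

For Theorem \ref{thm:sharp}, choose $K^{2-\eps}/2<D\le K^{2-\eps}$ so that $r=d/D$ is a power of two. By (E3) we have $r\ge d^{\eps/2}/2$. For large $K$, the hypothesis on $d$ gives $p\le\eta/2$. Call $u,v$ twins if $|N(u)\cap N(v)|>\eta d$. By (E2) with $X=N(v)$, each $v$ has at most $4d/(\eta K)^2\le\La^2d/D$ twins. Finally, (E1) gives (C3), as $\lambda\le\eta d$. So $V(G)$ is a $(d,1)$-chain, and $\log D\ge(2-2\eps)\log K$.
\end{proof}

\subsection{Vertex-disjoint cycles}

To deal with the last parts without overlaps we use absorption, introduced as a general method by R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Absorbers made from an odd cycle with paths across it are standard; see for example \cite{Montgomery}. They are not induced, so we distribute the pieces of each absorber among several cycles. Its unused edges then run between different cycles.

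\begin{lem}\label{lem:absorb}
Let $G$ be an $(n,d,\lambda)$-graph with $K$ and $1/p$ sufficiently large, and let $\log^{100}n\le r\le d^{1/6}$. Suppose that $R\sub V(G)$ satisfies $d(v,R)\le2d/r$ for all $v\in V(G)$, and that $\mathcal S$ is a family of at most $2n^2$ vertex sets, each of size at least $d/(2r)$. Then there is $Z\sub V(G)\sm R$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item for every $R'\sub R$, the set $Z\cup R'$ can be partitioned into at most $dr^{-1/3}$ induced cycles;
\item $|Z\cap S|\le r^{-1/3}|S|$ for all $S\in\mathcal S$.
\end{enumerate}
\end{lem}

\begin{proof}
Here asymptotic notation refers to $K,1/p\to\infty$. Let $\ell=\lceil10\log(1/p)\rceil$ and let $P$ be the transition matrix of the random walk on $G$. Its rows have squared norm $1/d$, so $|P^t(u,v)-1/n|\le K^{2-t}/d$ for $t\ge2$. Two independent walks from $x$ are at adjacent vertices after $i$ and $j$ steps with probability $dP^{i+j+1}(x,x)$, and
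\begin{equation}\label{eq:clash}
\sum_{\substack{0\le i,j\le2\ell+1\\ i+j\ge2}}dP^{i+j+1}(x,x)\le\phi,\qquad\text{where }\phi=O(\ell^2p+1/K)=o(1).
\end{equation}

\emph{Good edges.} A \emph{stub} at $x$ is a walk of length $\ell$ from $x$. Stubs at the two ends of an edge \emph{clash} if some position of one is adjacent to some position of the other, apart from the two starting positions. Call an edge good if independent random stubs at its ends clash with probability at most $\phi^{1/2}$. By \eqref{eq:clash}, each vertex is in at least $(1-\phi^{1/2})d$ good edges.

Let $Q$ be the transition matrix of the random walk on the good edges. Then $Q\le(1+o(1))P$ entrywise, and by reversibility all powers of $Q$ have column sums $1+o(1)$. The normalised adjacency matrix of the good edges is within $o(1)$ of $P$ in operator norm, so its non-trivial eigenvalues are $o(1)$. As for $P$, it follows that
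\begin{equation}\label{eq:mix}
P^t(u,v),\ Q^t(u,v)=(1+o(1))/n\qquad\text{for all }t\ge\ell/2.
\end{equation}

\emph{Gadgets.} Independently for each $v\in R$, choose a \emph{spine} $vx_1y_1x_2y_2\dots x_{2\ell}y_{2\ell}v$ as a $Q$-walk of length $4\ell+1$ conditioned to return to $v$. The \emph{gadget} of $v$ will consist of $v$ and a walk of length $2\ell$, called an \emph{arm}, rooted at each $x_i$ and each $y_i$. We regard it as a list of $O(\ell^2)$ positions, and regard $v$ as its own root.

First consider the \emph{free model}, in which the arms are independent $P$-walks. Two spine positions together with $v$ cut the spine into at most three arcs. By \eqref{eq:mix}, an arc of length at least $\ell/2$ contributes a factor $(1+o(1))/n$ to their joint law, whatever its ends. This has the following consequences in the free model.
\begin{enumerate}[label=(F\arabic*),nosep]
\item A position other than $v$ has law at most $2Q^tP^{t'}(v,\cdot)$, where $t\ge1$ and $t'\ge0$ depend only on the position. So it lies in $R$ with probability $O(1/r)$, and its probability of being a given vertex, summed over $v\in R$, is $O(1/r)$.
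\item Two positions of a gadget that are not on the same arm coincide with probability $O(1/d)$. For two spine positions, expose last an end of the longest arc other than $v$.
\item Two positions whose roots are at distance at least $2\ell-2$ around the spine are adjacent with probability $O(p)$. Indeed, one of the roots lies between two long arcs, so is almost uniform given the other.
\end{enumerate}

For distinct $u,v\in R$, let $w(u,v)$ be the expected number of adjacent pairs of positions between their gadgets in the free model. By (F1), $\sum_uw(u,v)=O(\ell^4d/r)$. Partition $R$ into $\lceil d/\sqrt r\rceil$ possibly empty \emph{batches} so as to minimise the total weight inside batches. Moving one vertex cannot improve this partition, so each $v$ has weight $O(\ell^4/\sqrt r)=o(1)$ into its own batch. Order each batch cyclically, and write $v^+$ for the successor of $v$.

Now we choose the actual arms. At each $x_i$ choose a random stub, conditioned so that a random stub at each neighbouring $y_j$ on the spine clashes with it with probability at most $\phi^{1/4}$. Then at each $y_i$ choose a random stub, conditioned not to clash with the neighbouring ones. Each conditioning has probability $1-o(1)$, as the spine consists of good edges.

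For $i\in[\ell]$, pair the stub at $y_i$ with that at $y_{i+\ell}$, and pair the stub at $x_{i+\ell}$ with that at $x_i$ in the gadget of $v^+$. Join the far ends of each pair by an independent $P$-walk of length $2\ell$ conditioned on its ends. Call the resulting walk between the two roots a \emph{wire}; its two halves are the arms. We also regard each $v\in R$ as a wire with one vertex. By \eqref{eq:mix}, half of a conditioned walk has law at most $1+o(1)$ times that of an unconditioned one. Therefore any two positions on different wires have joint law at most twice that in the free model.

\emph{The cycles.} For $i\in[\ell]$, let $Y_i$ be the wire from $y_i$ to $y_{i+\ell}$. In the gadget of $v$ there are two systems of routes from $x_i$ to $x_{i+\ell}$, $i\in[\ell]$, each using every $Y_i$ once.
\begin{itemize}[nosep]
\item If $v\notin R'$, route $i$ is $x_iY_ix_{i+\ell}$.
\item If $v\in R'$, route $i$ is $x_iY_{i-1}x_{i+\ell}$ for $i\ge2$, and route $1$ is $x_1vy_{2\ell}\dots y_\ell x_{\ell+1}$, which traverses $Y_\ell$ backwards.
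\end{itemize}
For each non-empty batch and each $i$, the routes numbered $i$ and the wires between them form a closed walk. There are at most $\ell\lceil d/\sqrt r\rceil\le dr^{-1/3}$ of these walks.

Call two positions on different wires \emph{exposed} if they lie on the same closed walk for some $R'$ and are not consecutive on a spine. Suppose that different wires are disjoint and that no exposed pair is adjacent. Replace each wire by a shortest path between its roots within its vertex set. Then for every $R'$ the closed walks become disjoint induced cycles. So (a) holds, with $Z$ the union of the shortened wires other than the vertices of $R$.

\emph{Avoiding failures.} Fix $v$. We sum the probabilities of the forbidden coincidences and adjacencies that involve its gadget. By (F1) and (F2), coincidences contribute $O(\ell^4/r)$. By the choice of batches, adjacencies with other gadgets contribute $o(1)$. An exposed pair within the gadget is of one of three kinds.
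\begin{itemize}[nosep]
\item Its roots are among $y_{2\ell},v,x_1$. By \eqref{eq:mix}, the law of $(x_1,y_{2\ell})$ is at most $1+o(1)$ times that of two independent neighbours of $v$. So these pairs contribute $O(\phi)$, by \eqref{eq:clash}.
\item Its roots are consecutive and different from $v$. The stubs do not clash, so we may assume that one position is beyond its stub. The probability is then $O(p)$, by \eqref{eq:mix}.
\item Its roots are at distance at least $2\ell-2$. The probability is $O(p)$, by (F3).
\end{itemize}
As $\ell^4p=o(1)$, the whole sum is $o(1)$.

Use one independent variable for each $v\in R$, encoding its spine, its stubs, and the randomness for the wires inside its gadget and those leading to $v^+$. Each gadget depends on at most three variables, and each variable affects at most three gadgets. So the above events contribute $o(1)$ to each sum in Lemma \ref{lem:lll}, with $\xi=1$.

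For (b), let $S\in\mathcal S$ and $k=\lceil|S|/\sqrt r\rceil\ge d^{3/4}/2$. For any $k$ gadgets depending on disjoint sets of variables, we also forbid that they all have an arm meeting $S$. By (F1), these events contribute at most $O(\ell^2|S|/r)^k/k!\le2^{-k}$, which is $o(1)$ even when summed over $S$. So Lemma \ref{lem:lll} applies. Each gadget shares variables with at most four others, so fewer than $5k$ gadgets have an arm meeting $S$. Hence $|Z\cap S|=O(\ell^2k)\le r^{-1/3}|S|$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:sharp}]
Choose $D$ and the twins as in the first part. Let $r$ now be the power of two with $d^{\eps/3}/2<r\le d^{\eps/3}$. For large $C$ we have $r\ge\log^{100}n$, $r^{-1/3}\le\eta/2$ and $d/r\ge2D$. By Lemma \ref{lem:halve}, $V(G)$ splits into a $(d/r,1+o(1))$-chain $V_1,\dots,V_r$ in which (C1) holds for all vertices. Apply Lemma \ref{lem:absorb} with $R=V_r$, and with $\mathcal S$ consisting of all the sets $V_j$ and $N(v)\cap V_j$.

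By (b), the sets $V_j\sm Z$ form a $(d/r,2)$-chain. Halve further to obtain a $(D,3)$-chain with $d/D$ parts, the last two of which lie in $R$. By Theorem \ref{thm:main}, at most $(1+2\eps)d/\log D$ disjoint induced cycles in $G-Z$ cover all of $V(G)\sm Z$ except some $R'\sub R$. By (a), another $dr^{-1/3}=o(d/\log K)$ induced cycles partition $Z\cup R'$.
\end{proof}

\subsection{Dense expanders}

In the remaining range a greedy argument suffices. We finish it with the following theorem of Morris \cite{Morris}. For any $c>0$ there is $c'>0$ such that a graph on $N$ vertices has a triangle factor if $3\mid N$, its minimum degree is at least $cpN$, and it satisfies the inequality in (E1) with $p>0$ and $\lambda\le c'p^2N$.

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Theorem \ref{thm:sharp} we may assume $\log^{-1001}K<p\le1/2$. Asymptotic notation now refers to $K\to\infty$. Let $\ell=\lfloor(\log K)/(20p)\rfloor$ and $m=\lceil nK^{-1/4}\rceil$.

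We claim that any set of at least $m$ vertices contains an induced cycle of each length $k$ with $4\le k\le\ell$. Split the set into $k$ nearly equal candidate sets, one for each vertex of the cycle. Choose the vertices in turn, each time restricting every later candidate set to the neighbours or non-neighbours of the chosen vertex, as appropriate. We insist that the chosen vertex has $(1\pm\frac12)p|S|$ neighbours in each later candidate set $S$. The candidate sets then always have size at least
\[ (p/2)^2e^{-3p\ell}\frac m{2\ell}\ge nK^{-1/2}. \]
By (E2), our requirement excludes at most $4\ell nK^{-3/2}<nK^{-1/2}$ vertices, so a choice is always possible.

By (E3) and the lower bound on $p$, we have $pm/\log n\to\infty$. So a random choice gives a set $R$ of size $m$ in which every vertex has at least $pm/2$ neighbours. Remove induced cycles of length $\ell$ from $V(G)\sm R$ until fewer than $m+2\ell$ vertices remain there. Then remove one of length $4$, $5$ or $6$ from $V(G)\sm R$, so that the total number $N$ of uncovered vertices is divisible by $3$.

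We have $m\le N\le3m$, the uncovered vertices induce a graph of minimum degree at least $pN/6$, and $\lambda=o(p^2N)$. By Morris's theorem they can be partitioned into triangles. Altogether we have a partition into at most $n/\ell+1+m=O(d/\log K)$ induced cycles.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFKK} N.~Alon, W.~Fernandez de la Vega, R.~Kannan and M.~Karpinski, Random sampling and approximation of MAX-CSPs, \emph{J. Comput. System Sci.} 67 (2003).

\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov, List coloring of random and pseudo-random graphs, \emph{Combinatorica} 19 (1999).

\bibitem{AS} N.~Alon and J.~Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{BL} Y.~Bilu and N.~Linial, Lifts, discrepancy and nearly optimal spectral gap, \emph{Combinatorica} 26 (2006).

\bibitem{Bollobas} B.~Bollob\'as, The independence ratio of regular graphs, \emph{Proc. Amer. Math. Soc.} 83 (1981).

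\bibitem{DKMZ} S.~Diskin, M.~Krivelevich, I.~Markbreit and M.~Zhukovskii, A large hole in pseudo-random graphs, arXiv:2505.23384.

\bibitem{DLKM} S.~Diskin, L.~Lichev, M.~Krivelevich and I.~Markbreit, Long induced cycles in pseudorandom graphs, arXiv:2609.06176.

\bibitem{DGK} N.~Dragani\'c, S.~Glock and M.~Krivelevich, The largest hole in sparse random graphs, \emph{Random Structures Algorithms} 61 (2022).

\bibitem{DK} N.~Dragani\'c and P.~Keevash, Long induced paths in expanders, arXiv:2402.02256.

\bibitem{DKN} N.~Dragani\'c, M.~Krivelevich and R.~Nenadov, Rolling backwards can move you forward: on embedding problems in sparse expanders, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{Freedman} D.~Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).

\bibitem{Friedman} J.~Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).

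\bibitem{FP} J.~Friedman and N.~Pippenger, Expanding graphs contain all small trees, \emph{Combinatorica} 7 (1987).

\bibitem{Haxell} P.~Haxell, Tree embeddings, \emph{J. Graph Theory} 36 (2001).

\bibitem{Kim} J.~H.~Kim, On Brooks' theorem for sparse graphs, \emph{Combin. Probab. Comput.} 4 (1995).

\bibitem{KS} M.~Krivelevich and B.~Sudakov, Pseudo-random graphs, in \emph{More Sets, Graphs and Numbers}, Springer, 2006.

\bibitem{Manuel} P.~Manuel, Revisiting path-type covering and partitioning problems, arXiv:1807.10613.

\bibitem{Molloy} M.~Molloy, The list chromatic number of graphs with small clique number, \emph{J. Combin. Theory Ser. B} 134 (2019).

\bibitem{Montgomery} R.~Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019).

\bibitem{Morris} P.~Morris, Clique factors in pseudorandom graphs, \emph{J. Eur. Math. Soc.} 27 (2025); arXiv:2101.05092.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, \emph{Combinatorica} 28 (2008).

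\end{thebibliography}
\end{document}
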